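\documentclass[11pt]{article}
\usepackage{times, amsmath, amssymb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\D}{\mathcal{D}}

\title{Finite-time Thermodynamics of Time-dependent Langevin Systems:\\ Housekeeping Budget and the Sharp Form of the Extended Second Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Second Law for Langevin systems, $T\triangle S+\int Q_{ex}dt\geq 0$, is replaced by its optimal finite-time version. It is shown that in any process of duration $\tau$ the left side is at least
$$\min_{0\le m\le 1}\Big\{\frac{\gamma\D(m)}{\tau}+\frac{4(kT)^2m^2}{\int Q_{hk}dt}\Big\},$$
where $Q_{hk}$ is the housekeeping heat and $\D(m)$ is the quadratic cost of transporting all but a fraction $m$ of the initial distribution into the final one. We then determine exactly the least value allowed by any given duration and housekeeping budget, through a variational formula which is convex in two or more dimensions. The explicit bound is asymptotically exact whenever the product of duration and budget is large. We also find the exact price of housekeeping heat below which nonconservative driving beats every conservative protocol. Relaxation, cycles and transitions between steady states are treated as applications.
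\end{abstract}

A nonequilibrium steady state releases heat merely by persisting, so the Clausius inequality says little about a slow transition between two such states. Oono and Paniconi \cite{OP} proposed to subtract this ``housekeeping heat'' and to state the Second Law for the remaining ``excess heat''. Hatano and Sasa \cite{HS} did so for Langevin systems driven between steady states. Ge \cite{Ge} treated arbitrary transient states and showed that $T\triangle S+\int Q_{ex}dt$ is the integral of a nonnegative ``free heat'' $Q_f$, which is $T$ times the nonadiabatic entropy production of \cite{VE}. This extended form of the Second Law fixes the sign of the irreversibility, but not its size.

For the total entropy production the size is known. Aurell et al.\ \cite{Aurell} proved that its minimum is proportional to a squared Wasserstein distance divided by the duration. The same bound holds for the excess entropy production of Maes and Neto\v{c}n\'y \cite{MN}, but Dechant, Sasa and Ito \cite{DSI} showed that this quantity lies above $Q_f/T$, so the bound does not pass to the free heat. The speed limit of Shiraishi, Funo and Saito \cite{SFS} does concern the free heat. It holds for jump processes and involves the dynamical activity, which diverges in the diffusion limit; see also the comparison in \cite{KDYI}.

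Two other works come closest to ours. Sugie, Loutchko and Kobayashi \cite{SLK} recently posed the problem of minimizing the free heat under a housekeeping budget. They treated parametrically driven jump processes in the slow-driving approximation of \cite{MJ}, and found a bound inversely proportional to the budget, with a model-dependent thermodynamic length. Dechant, Garnier-Brun and Sasa \cite{DGS} bounded steady-state correlation times using the entropy production multiplied by the squared range of an observable. Their estimate is a stationary precursor of our Eq.~(\ref{diff}).

The present article solves the budget problem for Langevin systems with freely adjustable forces, at any driving speed and any distance from equilibrium. The main results are the inequalities (\ref{main}), the exact formula (\ref{exact}), and the sharpness statements (\ref{ratio}) and (\ref{threshold}).

We consider the overdamped dynamics
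$$\gamma\dot X=-\nabla V(X,t)+f(X,t)+\xi(t)$$
with white noise of intensity $2\gamma kT$, on a flat torus of dimension $d\ge1$ and diameter $R$. The circuit of \cite{HS,Ge} is the case $d=1$. We use units in which $k=T=\gamma=1$. With the drift $b=-\nabla V+f$, the density obeys
$$\partial_tp+\nabla\cdot j=0,\qquad j=bp-\nabla p.$$
Let $\pi(\cdot,t)>0$ be the steady density of the frozen drift $b(\cdot,t)$, and put
$$u=-\nabla\log\frac p\pi,\qquad w=b-\nabla\log\pi,\qquad\text{so that}\quad j=p(u+w).$$
Stationarity of $\pi$ reads $\nabla\cdot(\pi w)=0$, which is the same as
\begin{equation}\label{constraint}
\nabla\cdot(pw)+p\,u\cdot w=0.
\end{equation}

Write $\langle\cdot\rangle$ for the average over $p(\cdot,t)$. The entropy, free energy, dissipative work and excess heat are $S=-\langle\log p\rangle$, $F=\langle\log(p/\pi)\rangle$, $W=-\langle\partial_t\log\pi\rangle$ and $Q_{ex}=\int j\cdot\nabla\log\pi\,dx$. The free heat and the housekeeping heat are $Q_f=\langle|u|^2\rangle$ and $Q_{hk}=\langle|w|^2\rangle$. Since (\ref{constraint}) gives $\langle u\cdot w\rangle=0$, one obtains the relations of \cite{Ge},
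\begin{equation}\label{old}
\frac{dS}{dt}+Q_{ex}=W-\frac{dF}{dt}=Q_f\ge0.
\end{equation}

Fix smooth positive densities $p_0\neq p_1$. A {\em protocol} is a drift, smooth for $0\le t\le\tau$, which carries $p_0$ to $p_1$. Every smooth solution $(p,j)$ of the continuity equation with $p>0$ and these end points comes from the protocol $b=j/p+\nabla\log p$. The two costs of a protocol are
$$A=\int_0^\tau Q_f\,dt=\triangle S+\int_0^\tau Q_{ex}\,dt,\qquad B=\int_0^\tau Q_{hk}\,dt.$$

We first strengthen (\ref{old}) in differential form. Let $0<\lambda<1$, and let $\psi$ be a Lipschitz function with
\begin{equation}\label{osc}
\osc\psi:=\max\psi-\min\psi\le 2\artanh\lambda=\log\frac{1+\lambda}{1-\lambda}.
\end{equation}
Then $z=(1-\lambda)e^{\psi-\min\psi}-1$ satisfies $|z|\le\lambda$ and $\nabla z=(1+z)\nabla\psi$. Multiplying (\ref{constraint}) by $z$ and integrating gives $\langle w\cdot\nabla z\rangle=\langle z\,u\cdot w\rangle$, that is,
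$$\langle w\cdot\nabla\psi\rangle=\langle z\,w\cdot(u-\nabla\psi)\rangle.$$
Completing the square, we find
\begin{equation}\label{diff}
Q_f+\lambda^2Q_{hk}-2\int j\cdot\nabla\psi\,dx+\langle|\nabla\psi|^2\rangle
=\big\langle|u-\nabla\psi-zw|^2+(\lambda^2-z^2)|w|^2\big\rangle\ge0.
\end{equation}

For example, let $\psi$ solve $\nabla\cdot(p\nabla\psi)=\nabla\cdot j$. Then $\sigma_{MN}=\langle|\nabla\psi|^2\rangle$ is the Maes--Neto\v{c}n\'y excess, and (\ref{diff}) becomes
$$Q_f\ge\sigma_{MN}-\tanh^2\!\big(\tfrac12\osc\psi\big)\,Q_{hk}.$$
The decomposition in \cite{DSI} gives this with $1$ in place of $\tanh^2$. The difference matters for slow driving, where $\sigma_{MN}$ and $(\osc\psi)^2$ are both quadratic in the speed while $Q_{hk}$ stays finite.

To state the integral forms we need the {\em partial transport cost} \cite{CM},
$$\D(m)=\min_\Gamma\int|x-y|^2\,d\Gamma(x,y),\qquad 0\le m\le1.$$
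Here $|x-y|$ is the distance on the torus, and $\Gamma$ runs over nonnegative measures of mass $1-m$ whose marginals are at most $p_0$ and $p_1$. Thus $\D(0)$ is the squared Wasserstein distance. By mixing, rescaling and enlarging plans, one sees that $\D$ is convex, nonincreasing and Lipschitz with constant $R^2$. It vanishes exactly when $\Gamma$ fits on the diagonal, i.e.\ for $m\ge\frac12\|p_1-p_0\|_{L^1}$.

{\em Every protocol satisfies}
\begin{subequations}\label{main}
\begin{align}
A+\lambda^2B&\ \ge\ \min_m\Big\{\frac{\D(m)}\tau+4m\artanh\lambda\Big\}\qquad(0<\lambda<1),\label{main1}\\
A&\ \ge\ L(\tau,B):=\min_m\Big\{\frac{\D(m)}\tau+\frac{4m^2}B\Big\}>0,\label{main2}
\end{align}
\end{subequations}
where $L(\tau,0)=\D(0)/\tau$. The limit $\lambda\to0$ of (\ref{main1}) is the law of \cite{Ge}, and the limit $\lambda\to1$ is the law $A+B\ge\D(0)/\tau$ of \cite{Aurell}. The expression $L$ is of the type studied by Piccoli and Rossi \cite{PR} as a generalized Wasserstein distance.

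To prove (\ref{main1}), set $K=4\artanh\lambda$ and $c_K(x,y)=\min\{|x-y|^2/\tau,K\}$. Let $I$ be the least cost of transporting $p_0$ to $p_1$ under $c_K$. Restricting an optimal plan to the pairs with $|x-y|^2\le K\tau$ shows that $I$ is at least the right side of (\ref{main1}). By Kantorovich duality \cite[Thm.~5.10]{Villani},
$$I=2\int\psi_1p_1\,dx-2\int\psi_0p_0\,dx,\qquad 2\psi_0(x)=\max_y\{2\psi_1(y)-c_K(x,y)\},$$
for some continuous $\psi_1$. The function $\psi_0$ is Lipschitz, and $\osc\psi_0\le K/2$ because $0\le c_K\le K$. The Hopf--Lax function
$$\psi(y,t)=\min_x\{\psi_0(x)+|x-y|^2/2t\}$$
is Lipschitz, starts from $\psi_0$, and solves $\partial_t\psi+\frac12|\nabla\psi|^2=0$ almost everywhere \cite[Sec.~3.3]{Evans}. It obeys (\ref{osc}) at each time, since $\min\psi_0\le\psi\le\psi_0$. Hence (\ref{diff}) gives
\begin{equation}\label{HJ}
2\frac{d}{dt}\langle\psi\rangle=2\int j\cdot\nabla\psi\,dx-\langle|\nabla\psi|^2\rangle\le Q_f+\lambda^2Q_{hk}.
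\end{equation}
As $\psi(\cdot,\tau)\ge\psi_1$, integration yields $A+\lambda^2B\ge I$.

Since $\artanh\lambda\ge\lambda$, Eq.~(\ref{main1}) and its two limits imply
$$A+\lambda^2B\ge\min_m\{\D(m)/\tau+4\lambda m\}\qquad\text{for every }\lambda\ge0.$$
Let $B>0$, and let $m_*$ attain the minimum in $L(\tau,B)$. By convexity of $\D$, it also minimizes $\D(m)/\tau+8m_*m/B$. The choice $\lambda=2m_*/B$ then gives (\ref{main2}). The case $B=0$ is the limit $\lambda\to1$ of (\ref{main1}).

We turn next to the converse question of which costs can be reached. For a {\em housekeeping budget} $\beta>0$, let $A_{\min}(\tau,\beta)$ be the infimum of $A$ over protocols with $B<\beta$. The difficulty is that $u$ must be a gradient and that $(p,u,w)$ must satisfy the nonlinear equation (\ref{constraint}). We shall show that both conditions can be dropped in exchange for an exact penalty.

Call a {\em trial process} any smooth triple $(p,u,w)$ with $p>0$, end points $p_0,p_1$, and
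$$\partial_tp+\nabla\cdot(pu+pw)=0.$$
When $d=1$ we also require that at no time does $w(\cdot,t)$ take both signs. Put
$$A_0=\iint p|u|^2,\qquad B_0=\iint p|w|^2,\qquad M=\iint\big|\nabla\cdot(pw)+p\,u\cdot w\big|,$$
the integrals being over space and time. Every protocol gives a trial process with $M=0$; the sign condition holds on the circle because $\pi w$ is constant in $x$.

{\em For all $d\ge1$ and all $\tau,\beta,\lambda>0$,}
\begin{subequations}\label{exact}
\begin{align}
A_{\min}(\tau,\beta)&=\inf_{\text{trial},\ B_0<\beta}\Big\{A_0+\frac{M^2}{\beta-B_0}\Big\},\label{exact1}\\
C(\lambda):=\inf_{\text{protocols}}(A+\lambda^2B)&=\inf_{\text{trial}}\big\{A_0+\lambda^2B_0+2\lambda M\big\}.\label{exact2}
\end{align}
\end{subequations}
The functional in (\ref{exact2}) equals
$$\iint\max_\pm\Big\{\frac{|pu\pm\lambda pw|^2}{p}\pm2\lambda\nabla\cdot(pw)\Big\},$$
which is convex in $(p,pu,pw)$. Subtracting $\lambda^2\beta$ and taking the supremum over $\lambda$ gives the functional in (\ref{exact1}), which is therefore convex too. For $d\ge2$ the constraints on a trial process are linear in these variables. Both problems are then convex, like the Benamou--Brenier problem \cite{BB} for the total entropy production.

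The inequalities ``$\ge$'' in (\ref{exact}) are immediate. For the reverse ones we prove that, {\em for every trial process and all $\lambda,\varepsilon>0$, there is a protocol with}
\begin{equation}\label{realize}
A\le A_0+\lambda M+\varepsilon,\qquad B\le B_0+M/\lambda+\varepsilon.
\end{equation}
This gives (\ref{exact2}) at once, and gives (\ref{exact1}) on taking $\lambda$ slightly above $M/(\beta-B_0)$. The proof has three steps.

{\em The first step} reduces the claim to the case
\begin{equation}\label{factor}
pw=e^\Phi J,\qquad\nabla\cdot J=0,
\end{equation}
with $\Phi$ and $J$ smooth. If $p$ and $j=p(u+w)$ are held fixed, then $A_0$, $B_0$ and $M$ are continuous functions of $Y=pw$ in the norm $\|Y\|_{L^2}+\|\nabla\cdot Y\|_{L^1}$. It is enough to approximate a time-independent $Y$ in this norm by a smooth product $\rho J$ with $\rho\ge0$ and $\nabla\cdot J=0$. Indeed, do so at one time in each interval of a fine partition of $[0,\tau]$, and let $\zeta_i(t)\ge0$ be disjoint smooth bumps approximating the indicators of these intervals. Then $J=\sum\zeta_iJ_i$ and $e^\Phi=\epsilon+\sum\zeta_i\rho_i$ will serve for small $\epsilon$.

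On the circle, take $J=\pm1$ and $\rho=\pm Y$. For $d\ge2$ we use a cross-section argument of the kind familiar from ergodic theory \cite{AK}. By the Kupka--Smale theorem \cite[Ch.~3]{PdM}, after a $C^1$-small change all zeros and closed orbits of $Y$ are hyperbolic, and hence countable in number. Their complement $\mathcal X$ has full volume.

Let $\varphi_s$ be the flow of $Y$, and fix a large integer $N$. Each point of $\mathcal X$ lies on a small transversal disc $\Sigma$ for which $(s,y)\mapsto\varphi_s(y)$ is injective on $[0,4N]\times\Sigma$. Choose countably many such discs with $\mathcal X\subset\bigcup_i\varphi_{(-1,1)}\Sigma_i$, and define the Borel sets
$$E_i=(\mathcal X\cap\Sigma_i)\setminus\varphi_{[-4N,4N]}(E_1\cup\dots\cup E_{i-1}),\qquad E=\bigcup_iE_i.$$
Every orbit in $\mathcal X$ visits $E$ in both time directions, with gaps in $(4N,8N+2]$. The $N$ sets $\varphi_{[4i-2,4i+2)}E$, $0\le i<N$, are thus disjoint. After moving $E$ and the discs along the flow, we may assume that $\varphi_{[-2,2)}E$ fills at most a fraction $1/N$ of the torus.

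Sort the points $y\in E$ into classes by their disc and by the integer $l$ for which their return time lies in $(l,l+1]$. The arcs $\varphi_{[0,l]}y$ are disjoint, and the inner arcs $\varphi_{[1,l-1]}y$ cover $\mathcal X\setminus\varphi_{[-2,2)}E$. By inner regularity, we can keep compact subsets of finitely many classes and still cover all but a fraction $2/N$ of the torus. A local diffeomorphism which is injective on a compact set is injective near it. So these compact sets have neighbourhoods $O$ in their discs for which the flow boxes $\varphi_{(0,l)}O$ are embedded and disjoint.

In each box use the coordinates $(s,y)$, so that $Y=\partial_s$, and write the volume element as $\sigma\,ds\,dy$. Take a cutoff $0\le\chi\le1$, compactly supported in the boxes, with $\chi=1$ on the retained inner arcs and $|\partial_s\chi|\le2$. Both $1-\chi$ and $Y\cdot\nabla\chi$ are bounded and vanish outside a fraction $2/N$ of the volume. Hence $\chi Y\to Y$ in our norm as $N\to\infty$. Finally, take $H$ compactly supported in the boxes and equal to the coordinate $y_1$ near the support of $\chi$. The field
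$$J=\sigma^{-1}\big(\partial_{y_1}H\;\partial_s-\partial_sH\;\partial_{y_1}\big)$$
is divergence free, and $\chi Y=(\sigma\chi)J$. This completes the reduction.

{\em The second step} adds short travelling ripples to the density, in the manner of the laminates of the calculus of variations \cite{Muller}. Assume (\ref{factor}) and put $g=u+\nabla\Phi$, so that $M=\iint p|w\cdot g|$. Fix $\eta>0$ and divide space-time into boxes of diameter at most $\delta$. In a given box, let the subscript $c$ denote the value at the centre. Choose a unit vector $\nu$ with $g_c=|g_c|\nu$, and define the constants
$$w_\nu=w_c\cdot\nu,\qquad q=\lambda|w_\nu|+\eta,\qquad\kappa=|g_c|/q,\qquad v=u_c+w_c+(q-w_\nu)\nu.$$
Let $a\in[0,1)$ solve $(1-a^2)^{-1/2}=1+\kappa$, and set $\mu(\theta)=1+a\cos\theta$. The mean of $1/\mu$ over a period is $1+\kappa$, so $1/\mu-1-\kappa$ has a periodic primitive $G$.

Let $0\le\zeta\le1$ be a cutoff supported inside the box and equal to $1$ except on a fraction $\delta$ of it. With $\theta=n\,\nu\cdot(x-vt)$ and $\Psi=n^{-1}p_ca\zeta\sin\theta$, define
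\begin{align*}
\tilde p&=p+\nu\cdot\nabla\Psi,&
\tilde j&=j+(\nu\cdot\nabla\Psi)v-(\partial_t\Psi+v\cdot\nabla\Psi)\nu,\\
\tilde\Phi&=\Phi+n^{-1}q\zeta G(\theta),&
\tilde J&=J+e^{-\Phi_c}\big[(\nu\cdot\nabla\Psi)w_c-(w_c\cdot\nabla\Psi)\nu\big].
\end{align*}
These fields are smooth across the boxes, the end points are unchanged, and $\partial_t\tilde p+\nabla\cdot\tilde j=0$ and $\nabla\cdot\tilde J=0$ hold exactly.

Take $n\ge1/\delta$ so large that the first derivatives of $\zeta/n$ are at most $\delta$. In what follows, constants may depend on $\eta$ but not on $\delta$ or $n$. Since $\kappa\le\max|g|/\eta$, the amplitudes $a$ stay away from $1$. So for small $\delta$ the density $\tilde p$ is bounded below by a positive constant, and $\tilde p,\tilde j,\tilde J,\tilde\Phi,\nabla\tilde\Phi$ are bounded. Where $\zeta=1$, differentiation gives, up to errors $O(\delta)$,
\begin{equation}\label{ripple}
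\tilde p=p_c\mu,\qquad-\nabla\tilde\Phi=\hat u,\qquad e^{\tilde\Phi}\tilde J=p_c\mu\hat w,\qquad\tilde j=p_c\mu(\hat u+\hat w),
\end{equation}
with
$$\hat u=u_c-q(1/\mu-1)\nu,\qquad\hat w=w_c+w_\nu(1/\mu-1)\nu.$$
The functions $\mu$, $\mu(1/\mu-1)$ and $\mu(1/\mu-1)^2$ have means $1$, $0$ and $\kappa$. Writing a bar for the mean over $\theta$, we get
\begin{equation}\label{means}
\begin{aligned}
\overline{\mu|\hat u|^2}&=|u_c|^2+q^2\kappa=|u_c|^2+\lambda|w_c\cdot g_c|+\eta|g_c|,\\
\overline{\mu|\hat w|^2}&=|w_c|^2+w_\nu^2\kappa\le|w_c|^2+|w_c\cdot g_c|/\lambda.
\end{aligned}
\end{equation}

{\em The third step} checks that $\hat u$ and $\hat w$ are close to the true velocities of the protocol $\tilde b=\tilde j/\tilde p+\nabla\log\tilde p$. By (\ref{ripple}) and the uniform bounds, the residual
$$\mathcal E=\tilde j+\tilde p\nabla\tilde\Phi-e^{\tilde\Phi}\tilde J$$
satisfies $\iint|\mathcal E|^2=O(\delta)$. Let $\tilde\pi$ be the steady density of $\tilde b$, and put $h=\tilde\pi/\tilde p$ and $\omega=\tilde\Phi+\log h$. The steady current is
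$$h\tilde j-\tilde p\nabla h=h\mathcal E+e^\omega\tilde J-h\tilde p\nabla\omega.$$
It is divergence free, so its integral against $\nabla\omega$ vanishes. So does that of $e^\omega\tilde J$, because $\nabla\cdot\tilde J=0$. The Cauchy--Schwarz inequality then gives an estimate of the type used in \cite{BR},
$$\int h\tilde p|\nabla\omega|^2dx\le\int h\frac{|\mathcal E|^2}{\tilde p}\,dx.$$

The Harnack inequality for positive solutions of $\nabla\cdot(\tilde p\nabla h-h\tilde j)=0$ bounds $\max h/\min h$ in terms of $\min\tilde p$, $\max\tilde p$, $\max|\tilde j|$ and the torus alone \cite[Thm.~8.20]{GT}. (For $d=1$, add a dummy coordinate.) Therefore $\iint|\nabla\omega|^2=O(\delta)$. The true velocities are $\tilde u=\nabla\omega-\nabla\tilde\Phi$ and $\tilde w=\tilde j/\tilde p-\tilde u$, so they differ from $\hat u$ and $\hat w$ by $O(\sqrt\delta)$ in $L^2$. Now let $n\to\infty$, which replaces periodic functions of $\theta$ by their means (\ref{means}). Letting $\delta\to0$ and then $\eta\to0$ proves (\ref{realize}), and with it (\ref{exact}).

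The exact formula shows how good the explicit bound (\ref{main2}) is. {\em For every pair $p_0\ne p_1$ and every $d\ge1$,}
\begin{equation}\label{ratio}
\frac{A_{\min}(\tau,\beta)}{L(\tau,\beta)}\longrightarrow1\qquad\text{as}\quad\tau\beta\to\infty.
\end{equation}
The ratio is at least $1$ by (\ref{main2}). For the upper bound, let $m$ attain $L(\tau,\beta)$ and let $\Gamma$ attain $\D(m)$. We move the mass in $\Gamma$ by $u$ and the rest by $w$.

Given $0<\varepsilon<1$, choose a mollifier $\mathcal K$ so narrow that $(1-\varepsilon)\mathcal K*p_i\le(1-\varepsilon/2)p_i$ for $i=0,1$. Let $x_t$ run from $x$ to $y$ in time $\tau$ along a shortest path at constant speed, and put
$$(p^{tr},j^{tr})=(1-\varepsilon)\int(1,\dot x_t)\,\mathcal K(\cdot-x_t)\,d\Gamma(x,y).$$
The remainders $r_0=p_0-p^{tr}(\cdot,0)$ and $r_1=p_1-p^{tr}(\cdot,\tau)$ satisfy $\varepsilon p_i/2\le r_i\le p_i$. They have the same mass, which is at most $m+\varepsilon$. Let $Z$ be the gradient field with $\nabla\cdot Z=r_0-r_1$; on the circle, add the constant $2$ to make it nonnegative. By the Poincar\'e inequality, $\|Z\|_{L^2}$ is bounded in terms of $p_0$, $p_1$ and the torus. Then
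$$p=p^{tr}+(1-t/\tau)r_0+(t/\tau)r_1,\qquad pu=j^{tr},\qquad pw=Z/\tau$$
is a trial process. The Cauchy--Schwarz inequality and the lower bound on $r_i$ give
$$A_0\le\frac{\D(m)}\tau,\qquad B_0\le\frac{c_0}{\varepsilon\tau},\qquad M\le2(m+\varepsilon)+\sqrt{A_0B_0},$$
with $c_0$ independent of $\tau,\beta,\varepsilon$. If $\alpha=c_0/(\varepsilon\tau\beta)<1$, then (\ref{exact1}) and the triangle inequality yield
$$\sqrt{(1-\alpha)A_{\min}}\le\sqrt{A_0+M^2/\beta}\le(1+\sqrt\alpha)\sqrt L+\frac{2\varepsilon}{\sqrt\beta}.$$

Fix $P>0$. In the region $\beta\ge P\tau$ we have $\beta L\ge\min_m\{P\D(m)+4m^2\}>0$. There (\ref{ratio}) follows on letting $\tau\beta\to\infty$ and then $\varepsilon\to0$. In the region $\beta\le P\tau$, the bound $\D(m)\ge\D(0)-R^2m$ gives $\tau L\ge\D(0)-R^4P/16$, while the conservative protocol described next gives $\tau A_{\min}\le\D(0)$. Since $P$ is arbitrary, (\ref{ratio}) is proved.

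That conservative protocol is the one of \cite{Aurell}. For smooth positive densities on the torus, the optimal map for the quadratic cost is $x+\tau\nabla\psi_0(x)$, with $\psi_0$ smooth and with positive definite Jacobian matrix \cite{CE}. The maps $x+t\nabla\psi_0(x)$, $0\le t\le\tau$, are then diffeomorphisms. They carry $p_0$ to smooth positive densities $p$, and they define a smooth solution of $\partial_t\psi+\frac12|\nabla\psi|^2=0$ by
$$\psi(x+t\nabla\psi_0(x),t)=\psi_0(x)+\tfrac t2|\nabla\psi_0(x)|^2.$$
The drift $b=\nabla(\psi+\log p)$ has $A=\D(0)/\tau$ and $B=0$. The extreme points and values of $\psi$ do not change in time, so $\Omega=\osc\psi$ is constant.

If housekeeping heat is charged at the price $\lambda^2$, we can say exactly when this protocol remains optimal:
\begin{equation}\label{threshold}
C(\lambda)=\frac{\D(0)}\tau\qquad\text{if and only if}\qquad\lambda\ge\tanh\frac\Omega2.
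\end{equation}
Sufficiency follows by integrating (\ref{HJ}) with this $\psi$ and $\lambda=\tanh(\Omega/2)$. For necessity, keep $p$ and take the trial process
$$pw=\epsilon e^{-\psi}Z,\qquad u=\nabla\psi-w.$$
Here $\nabla\cdot Z$ is a narrow unit bump at a minimum of $\psi$ minus one at a maximum, and $Z\ge0$ if $d=1$. Then $\nabla\cdot(pw)+pu\cdot w=\epsilon e^{-\psi}\nabla\cdot Z-p|w|^2$, and an integration by parts gives
$$A_0+\lambda^2B_0+2\lambda M=\frac{\D(0)}\tau+2\epsilon\iint e^{-\psi}\big(\lambda|\nabla\cdot Z|-\nabla\cdot Z\big)+O(\epsilon^2).$$
As the bumps narrow, the integral tends to $\tau[(1+\lambda)e^{-\max\psi}-(1-\lambda)e^{-\min\psi}]$. This is negative when $\lambda<\tanh(\Omega/2)$. For narrow bumps and small $\epsilon>0$, Eq.~(\ref{exact2}) then gives $C(\lambda)<\D(0)/\tau$.

It follows that the constant $4\artanh\lambda$ in (\ref{main1}) is the best possible for every $\lambda$. Given a larger constant $K'$, choose $\tau$ so that $2\Omega=K'$, which is possible because $\Omega\propto1/\tau$. Complete any partial plan to a full one, and integrate $2\psi(y,\tau)-2\psi(x,0)\le\min\{|x-y|^2/\tau,K'\}$ against it. This shows that $\D(m)/\tau+K'm\ge\D(0)/\tau$ for all $m$, whereas $C(\lambda)<\D(0)/\tau$ by (\ref{threshold}).

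We close by applying these results to the three processes discussed in \cite{Ge}.

First, relaxation under a fixed force. Here $W=0$ and $p_1=p(\cdot,\tau)$, so (\ref{main2}) makes the Lyapunov property of the free energy quantitative:
$$F(0)-F(\tau)\ge L(\tau,B).$$
Under detailed balance this says $\tau[F(0)-F(\tau)]\ge\D(0)$. Suppose that a driven system relaxes faster than this, and let $m_0>0$ be the least $m$ with $\D(m)\le\tau[F(0)-F(\tau)]$. The minimizer in $L$ is then at least $m_0$, and so
$$\int_0^\tau Q_{hk}\,dt\ge\frac{4m_0^2}{F(0)-F(\tau)}.$$
The right side depends only on $\tau$ and the three densities $p_0$, $p_1$ and $\pi$.

Second, a cycle of period $\tau$ which starts at $p_0$ and passes through some other density $p_1$. Now $\triangle S=\triangle F=0$. Apply (\ref{main2}) to the outward and return legs. Since $L$ is nonincreasing in both arguments,
$$\int_0^\tau W\,dt=\int_0^\tau Q_{ex}\,dt\ge2L(\tau,B)>0.$$
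The irreversible conversion of work into excess heat asserted in \cite{OP} thus has a definite minimum size.

Third, a transition between steady states with densities $p_0$ and $p_1$. The steady forces are switched off at $t=0$ and on at $t=\tau$, which changes neither $A$ nor $B$. In physical units, the Hatano--Sasa inequality is improved to
$$T\triangle S+\int_0^\tau Q_{ex}\,dt\ \ge\ \min_m\Big\{\frac{\gamma\D(m)}\tau+\frac{4(kT)^2m^2}{\int_0^\tau Q_{hk}\,dt}\Big\}.$$
By (\ref{ratio}), the right side is the exact leading term in two limits. For a slow transition with mean housekeeping power below $P$,
$$\lim_{\tau\to\infty}\tau A_{\min}(\tau,P\tau)=\min_m\Big\{\gamma\D(m)+\frac{4(kT)^2m^2}P\Big\}.$$
For a fixed duration and a large budget, the minimizing $m$ tends to the first zero of $\D$, and
$$\lim_{\beta\to\infty}\beta A_{\min}(\tau,\beta)=(kT)^2\Big(\int|p_1-p_0|\,dx\Big)^2.$$
Equality in the extended Second Law can therefore be approached in any finite time. To leading order, the housekeeping heat needed for this does not depend on the duration, on the friction, or on how far the probability has to move.

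In summary, the irreversibility left after subtracting the housekeeping heat is limited by two resources, the duration and the housekeeping heat itself, and (\ref{exact}) gives the exact trade-off between them. The inequalities (\ref{main}) hold for every smooth force field, and hence under any experimental restriction on the controls. The statements of optimality assume full control of the forces, as in \cite{Aurell}. They concern infima, which our protocols approach by ripples of vanishing wavelength. When $\tau\beta$ is not large, the closed form $L$ need not be tight and (\ref{exact}) should be used instead. It would be interesting to learn how much is lost when the spatial resolution of the control is finite.

\end{document}
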